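\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{An elementary proof of the nonparametric LAN expansion\\
for discretely observed diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reflected diffusion on $[0,1]$ with unknown drift $b$ is observed at times
$0,\Delta,\dots,n\Delta$, with $\Delta>0$ fixed. Wang (2019) proved that its
transition densities depend analytically on $b$ and that the model is locally
asymptotically normal (LAN). We give a short proof of both theorems. The
transition density is expanded around the drift $0$, where a single Gaussian
inequality controls every term. No regularisation, parabolic regularity theory
or spectral analysis is needed. The proof covers all bounded measurable drifts
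and directions, and gives the rate $n^{-1/2}$ for the LAN remainder.
\end{abstract}

\section{Introduction}

Let $(X_t:t\ge0)$ be a diffusion on $[0,1]$ which is reflected at the endpoints
and, in the interior, solves
\[
dX_t=b(X_t)\,dt+\sqrt2\,dW_t
\]
for a Brownian motion $W$. The \emph{drift} $b$ is unknown, and is to be
inferred from the \emph{low frequency} sample
\[
X^{(n)}=(X_0,X_\Delta,\dots,X_{n\Delta}),
\]
where $n\to\infty$ while $\Delta>0$ stays fixed.

Minimax rates in this model are due to Gobet, Hoffmann and Rei\ss{} \cite{GHR},
and posterior contraction rates to Nickl and S\"ohl \cite{NS}. Efficiency
bounds rest on a finer property, local asymptotic normality (LAN). Gobet
\cite{Gobet} obtained it for parametric ergodic diffusions sampled at high
frequency. For the present model it is the main theorem of Wang \cite{Wang},
who treats drifts and directions in
\[
C^1_0=\{f\in C^1([0,1]):f(0)=f(1)=0\}.
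\]

Almost all the work in \cite{Wang} goes into differentiating the transition
density $p_{\Delta,b}(x,y)$ with respect to $b$. It is expanded around the
unknown drift, where the singularity of $p_{t,b}$ at $t=0$ is not explicit. The
initial point mass is therefore smoothed, and estimates uniform in the smoothing
parameter are derived from maximal parabolic regularity, Sobolev interpolation
and eigenfunction bounds. We know of no other proof of the LAN theorem in the
literature. The later work of Giordano and Wang \cite{GW} on derivatives with
respect to a diffusivity builds on the same regularisation.

The purpose of this paper is to prove both main theorems of \cite{Wang} without
these tools. There are two steps.
\begin{itemize}
\item We expand around the drift $0$. The transition density $q_t$ of reflected
Brownian motion is a sum of Gaussians, and so
\[
|\partial_xq_t(x,y)|\le t^{-1/2}q_{2t}(x,y).
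\]
As $t^{-1/2}$ is integrable, this makes $p_{\Delta,b}$ a power series in $b$
which converges for \emph{every} bounded $b$. The expansion around an arbitrary
drift is then a matter of algebra: substitute $b+\eta h$ and collect powers of
$\eta$.
\item Transition densities integrate to one. Hence both the linear term and the
remainder of the one-step likelihood ratio are martingale differences, and the
LAN expansion follows from two variance bounds.
\end{itemize}
Neither step uses derivatives or boundary values of $b$ and $h$. We therefore
work with bounded measurable functions, which also settles the extension to
$H^1$ suggested in \cite[Section~2.1]{Wang}.

The techniques are classical; our contribution is to show that they suffice. The
series is Levi's parametrix expansion \cite[Chapter~1]{Friedman}. It is
developed for irregular drifts in \cite{BJ,KY} and for reflection on a half-line
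in \cite{AHK}. Closest to our use of it is the work of Konakov, Kozhina and
Menozzi \cite{KKM}, who compare two such series to prove stability of densities
under perturbation of the coefficients. We also use Doeblin's contraction
argument, McLeish's product proof of the martingale central limit theorem
\cite{McLeish}, and the usual chaining argument for lower bounds on heat kernels
(see e.g.\ \cite{FS}). All of these are proved below in the form needed. For
general LAN criteria for Markov chains, see \cite{Roussas,IK}.

Girsanov's theorem gives another way to vary the drift. It expresses transition
densities for smooth drifts on the line through Brownian bridges \cite{DF},
yields derivatives of transition operators \cite{KLP}, and identifies the score
almost everywhere as a conditional expectation (see \cite{NingShimizu} for a
recent use at high frequency). We prefer the series because one estimate
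delivers the pointwise derivatives in $b$, their uniform bounds, and the spatial
gradient which appears in Wang's formula for the score.

Section~\ref{sec-main} states the two theorems and deduces the LAN expansion
from the first. That theorem is proved in Section~\ref{sec-series}, and
Section~\ref{sec-pos} shows that the transition densities are positive.

\section{Main results}\label{sec-main}

\subsection{The reflected diffusion model}

Let $\mathcal B$ be the space of bounded Borel functions $[0,1]\to\mathbb R$,
with the supremum norm $\|\cdot\|_\infty$. For $b\in\mathcal B$, the process is
defined by
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt2\,dW_t+dK^0_t-dK^1_t,\qquad X_t\in[0,1],
\end{equation}
where $K^j$ is continuous, adapted and non-decreasing, and increases only when
$X_t=j$. For each initial law, (\ref{sde}) has a weak solution, which is unique
in law and is a time-homogeneous Markov process \cite{SV}. This is the only fact
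about the process that we take from the literature. For $b\in C^1_0$ it is the
process studied in \cite{Wang}.

Proposition~\ref{prop-series} shows that for each $t>0$ there is a transition
density $p_{t,b}(x,y)$ which is continuous on $[0,1]^2$, together with its
derivative $\partial_1p_{t,b}$ in $x$. We always use this continuous version.
The same proposition shows that the probability density
\begin{equation}\label{mu}
\mu_b(x)=\frac{\exp\int_0^xb(z)\,dz}{\int_0^1\exp\big(\int_0^ub(z)\,dz\big)\,du}
\end{equation}
is invariant. By Lemma~\ref{lem-pos}, $p_{\Delta,b}$ is bounded away from zero.

As in \cite{Wang}, let $X_0\sim\mu_b$. Write $\mathbb P_b$ for the law of the
stationary chain $(X_{j\Delta}:j\ge0)$ and $\mathbb P^n_b$ for the law of
$X^{(n)}$. The likelihood is
\begin{equation}\label{lik}
\mu_b(X_0)\prod_{j=1}^np_{\Delta,b}(X_{(j-1)\Delta},X_{j\Delta}).
\end{equation}

\subsection{Analyticity of the transition densities}

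For $b,h\in\mathcal B$ and $x,y\in[0,1]$, put
\[
\Phi(\eta)=\Phi_{b,h,x,y}(\eta)=p_{\Delta,b+\eta h}(x,y),\qquad\eta\in\mathbb R.
\]
Our bounds are expressed through the entire function
\begin{equation}\label{M}
M(r)=\sum_{l\ge0}c_lr^l,\qquad
c_l=(1+\Delta^{-1/2})\,\frac{2^{l+1}\Delta^{l/2}}{\Gamma(1+l/2)}.
\end{equation}

\begin{thm}\label{thm-der}
Let $b,h\in\mathcal B$ and $x,y\in[0,1]$. Then $\Phi$ is given by a power series
in $\eta$ which converges on all of $\mathbb R$. Its derivatives satisfy
\begin{equation}\label{der}
\Phi'(0)=\int_0^\Delta\!\!\int_0^1p_{\Delta-s,b}(x,z)\,h(z)\,
\partial_1p_{s,b}(z,y)\,dz\,ds,
\end{equation}
where the integral converges absolutely, and
\begin{equation}\label{der-bound}
|\Phi^{(k)}(0)|\le M^{(k)}(\|b\|_\infty)\,\|h\|_\infty^k,\qquad k\ge0.
\end{equation}
\end{thm}

This contains Theorem~1 of \cite{Wang}. Indeed, (\ref{der}) is the formula given
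there with the semigroup written out. Also $\|h\|_\infty\le\|h\|_{H^1}$ on
$C^1_0$, so $|\Phi^{(k)}(0)|\le M^{(k)}(B)$ for all $x,y$ and all
$b,h\in C^1_0$ with $\|b\|_{C^1}\le B$ and $\|h\|_{H^1}\le1$.

Summing the Taylor terms of order $k\ge2$ by means of (\ref{der-bound}) gives
\begin{equation}\label{rem}
|\Phi(\eta)-\Phi(0)-\eta\Phi'(0)|\le\eta^2M(\|b\|_\infty+\|h\|_\infty),
\qquad|\eta|\le1.
\end{equation}
In particular, $b\mapsto p_{\Delta,b}$ is Fr\'echet differentiable from
$\mathcal B$ to $C([0,1]^2)$.

\subsection{LAN expansion}

The score operator and the LAN norm are defined, as in \cite{Wang}, by
\[
A_bh(x,y)=\frac{\Phi_{b,h,x,y}'(0)}{p_{\Delta,b}(x,y)},\qquad
\|h\|_{LAN}^2=\int_0^1\!\!\int_0^1\big(A_bh(x,y)\big)^2
\mu_b(x)\,p_{\Delta,b}(x,y)\,dx\,dy.
\]

\begin{thm}[LAN expansion]\label{thm-lan}
Let $b,h\in\mathcal B$ and
$S_n=n^{-1/2}\sum_{j=1}^nA_bh(X_{(j-1)\Delta},X_{j\Delta})$. Then, as
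$n\to\infty$,
\begin{equation}\label{lan1}
\log\frac{d\mathbb P^n_{b+h/\sqrt n}}{d\mathbb P^n_b}(X^{(n)})
=S_n-\frac12\|h\|_{LAN}^2+O_{\mathbb P_b}(n^{-1/2}),
\end{equation}
and under $\mathbb P_b$,
\begin{equation}\label{lan2}
S_n\xrightarrow{\ d\ }\mathcal N(0,\|h\|_{LAN}^2).
\end{equation}
\end{thm}

Theorem~2 of \cite{Wang} is the case $b,h\in C^1_0$, with remainder
$o_{\mathbb P_b}(1)$.

\subsection{Proof of the LAN expansion}

We use Theorem~\ref{thm-der}, Proposition~\ref{prop-series} and
Lemma~\ref{lem-pos}, whose proofs do not depend on this subsection.

\begin{proof}[Proof of Theorem \ref{thm-lan}]
Write $p=p_{\Delta,b}$, $g=A_bh$ and $\sigma^2=\|h\|_{LAN}^2$, and fix
$\varepsilon\in(0,1)$ with $p\ge\varepsilon$. All $O(\cdot)$ terms below have
deterministic constants.

\emph{1. Expansion.} For $0<\eta\le1$, define $w_\eta$ by
\[
p_{\Delta,b+\eta h}/p=1+\eta g+\eta^2w_\eta .
\]
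By (\ref{der-bound}) and (\ref{rem}), $g$ and $w_\eta$ are bounded, uniformly in
$\eta$. Both densities integrate to one in $y$, so
$\int_0^1(g+\eta w_\eta)\,p\,dy=0$ for every $x$. Letting $\eta\to0$ gives
$\int_0^1gp\,dy=0$, and hence also $\int_0^1w_\eta p\,dy=0$. By the Markov
property,
\[
g_j=g(X_{(j-1)\Delta},X_{j\Delta})\quad\text{and}\quad
w_{\eta,j}=w_\eta(X_{(j-1)\Delta},X_{j\Delta})
\]
are bounded martingale differences under $\mathbb P_b$.

Take $\eta=n^{-1/2}$ and put $V_n=n^{-1}\sum_{j=1}^ng_j^2$. By (\ref{mu}),
$|\log(\mu_{b+\eta h}/\mu_b)|\le2\eta\|h\|_\infty$. Thus (\ref{lik}) and
$\log(1+z)=z-z^2/2+O(|z|^3)$ give
\begin{equation}\label{expand}
\log\frac{d\mathbb P^n_{b+h/\sqrt n}}{d\mathbb P^n_b}(X^{(n)})
=S_n-\frac12V_n+\frac1n\sum_{j=1}^nw_{\eta,j}+O(n^{-1/2}).
\end{equation}

\emph{2. Two variance bounds.} Martingale differences are orthogonal, so the
third term on the right of (\ref{expand}) has second moment $O(1/n)$.

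For $V_n$, let $P$ be the operator with kernel $p$. The kernel $p-\varepsilon$
is non-negative and has $y$-integral $1-\varepsilon$, so $P$ contracts the
oscillation $\sup f-\inf f$ by the factor $1-\varepsilon$. Let
$v(x)=\int_0^1g^2p\,dy$. Each $P^kv$ has $\mu_b$-mean $\sigma^2$, whence
$|P^kv-\sigma^2|\le\|g\|_\infty^2(1-\varepsilon)^k$. For $k\ge0$, therefore,
\[
\big|\operatorname{Cov}(g_j^2,g_{j+k+1}^2)\big|
=\big|\mathbb E_b\big[g_j^2\,\big(P^kv(X_{j\Delta})-\sigma^2\big)\big]\big|
\le\|g\|_\infty^4(1-\varepsilon)^k .
\]
So $\mathbb E_b(V_n-\sigma^2)^2=O(1/n)$, and (\ref{lan1}) follows from
(\ref{expand}).

\emph{3. Normality.} For $\theta\in\mathbb R$, the product
$T_n=\prod_{j=1}^n(1+\mathrm i\theta g_j/\sqrt n)$ has mean one, by successive
conditioning. The same expansion of the logarithm gives
\[
T_n=\exp\big(\mathrm i\theta S_n+\theta^2V_n/2+O(n^{-1/2})\big).
\]
Since $V_n$ is bounded and tends to $\sigma^2$ in $L^2$, we get
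$\mathbb E_b|T_n-e^{\mathrm i\theta S_n+\theta^2\sigma^2/2}|\to0$. Hence
$\mathbb E_be^{\mathrm i\theta S_n}\to e^{-\theta^2\sigma^2/2}$. This proves
(\ref{lan2}), including when $\sigma=0$.
\end{proof}

\section{Series expansion of transition densities}\label{sec-series}

\subsection{Preliminaries and notation}

A \emph{kernel} is a Borel function $F_t(x,y)$ of $t>0$ and $x,y\in[0,1]$. For
kernels $F,G$ and $b,f\in\mathcal B$, we write
\begin{gather*}
F_tf(x)=\int_0^1F_t(x,y)f(y)\,dy,\qquad(bF)_t(x,y)=b(x)F_t(x,y),\\
(F\star G)_t(x,y)=\int_0^t\!\!\int_0^1F_{t-s}(x,z)\,G_s(z,y)\,dz\,ds .
\end{gather*}
By Fubini's theorem, $\star$ is associative whenever the integrals converge
absolutely. The $k$-fold product is denoted by $G^{\star k}$, and
$F\star G^{\star0}$ means $F$.

Let $\gamma_t(u)=(4\pi t)^{-1/2}e^{-u^2/(4t)}$, and define
\[
q_t(x,y)=\sum_{l\in\mathbb Z}\big[\gamma_t(x-y+2l)+\gamma_t(x+y+2l)\big],
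\qquad D=\partial_1q .
\]
Then $q_tf$ is the convolution of $\gamma_t$ with the even $2$-periodic
extension of $f$. It follows that
\begin{equation}\label{q-facts}
\int_0^1q_t(x,z)q_s(z,y)\,dz=q_{t+s}(x,y),\qquad
q_t\cos(\pi j\,\cdot)=e^{-\pi^2j^2t}\cos(\pi j\,\cdot)
\end{equation}
for integers $j\ge0$; in particular $q_t1=1$. Comparison with an integral gives
$\sum_l\gamma_t(u+2l)\le\gamma_t(0)+1/2$, so
\begin{equation}\label{q-sup}
\gamma_t(x-y)\le q_t(x,y)\le1+t^{-1/2}.
\end{equation}
Every kernel we need will be dominated by one of the kernels
\[
m^a_t(x,y)=\frac{t^{a-1}}{\Gamma(a)}\,q_{2t}(x,y),\qquad a>0 .
\]

\begin{lem}\label{lem-major}
1. For all $a,a'>0$,
\begin{equation}\label{major}
q\le2m^1,\qquad|D|\le2m^{1/2},\qquad m^a\star m^{a'}=m^{a+a'} .
\end{equation}

2. For $b\in\mathcal B$, $k\ge0$ and each $t>0$, the kernels
$q\star(bD)^{\star k}$ and $D\star(bD)^{\star k}$ are continuous in $(x,y)$, and
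the second is the $x$-derivative of the first.
\end{lem}

\begin{proof}
1. With $r=|u|/(2\sqrt t)$, we have
\[
\gamma_t(u)=\sqrt2\,e^{-r^2/2}\gamma_{2t}(u),\qquad
|\gamma_t'(u)|=t^{-1/2}\sqrt2\,re^{-r^2/2}\gamma_{2t}(u)
\le t^{-1/2}\gamma_{2t}(u).
\]
Summing over $l$ gives $q_t\le\sqrt2\,q_{2t}$ and $|D_t|\le t^{-1/2}q_{2t}$. As
$\Gamma(1/2)<2$, the two inequalities follow. The identity is (\ref{q-facts})
combined with Euler's beta integral.

2. Suppose that $|F|\le Cm^a$ and that each $F_t$ is continuous. For $0<s<t$,
the inner integral in $(F\star bD)_t$ is continuous in $(x,y)$. By part~1 and
(\ref{q-facts}), it is bounded by a constant times
$(t-s)^{a-1}s^{-1/2}\sup q_{2t}$. So $(F\star bD)_t$ is continuous by dominated
convergence, and $|F\star bD|\le C'm^{a+1/2}$. Induction from $F=q$ and $F=D$
proves continuity. Integrating $D\star(bD)^{\star k}$ over an interval in $x$
and applying Fubini's theorem proves the last assertion.
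\end{proof}

\subsection{Expansion around the drift $0$}

For $b\in\mathcal B$, consider the series
\begin{equation}\label{series}
p_b=\sum_{k\ge0}q\star(bD)^{\star k},\qquad
\partial_1p_b=\sum_{k\ge0}D\star(bD)^{\star k}.
\end{equation}
By (\ref{major}), their $k$-th terms are bounded by
$2^{k+1}\|b\|_\infty^k\,m^{a+k/2}$, with $a=1$ and $a=1/2$ respectively. Since
$\sum_kr^k/\Gamma(a+k/2)<\infty$ for all $r>0$, both series converge uniformly
in $(x,y)$ for each $t$. By Lemma~\ref{lem-major}, their sums are continuous in
$(x,y)$, and the second is indeed the $x$-derivative of the first.

\begin{prop}\label{prop-series}
For $b\in\mathcal B$ and $t>0$, the function $p_{t,b}=(p_b)_t$ is the transition
density of (\ref{sde}). The density $\mu_b$ is invariant.
\end{prop}

\begin{proof}
Let $\nu_t$ be either the law of $X_t$ given $X_0=x$, or the constant family
$\nu_t=\mu_b$, and write $\nu_t(f)=\int f\,d\nu_t$. For $f=\cos(\pi j\,\cdot)$
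we have $f'(0)=f'(1)=0$, and therefore
\[
\nu_t(f)=\nu_0(f)+\int_0^t\nu_s(f''+bf')\,ds .
\]
In the first case this is It\^o's formula, in which the $dK^0$ and $dK^1$ terms
vanish. In the second it holds because $\mu_b$ is Lipschitz and
$(f''+bf')\mu_b=(f'\mu_b)'$ almost everywhere.

As $f''=-\pi^2j^2f$, this is a scalar linear equation for $\nu_t(f)$, with
solution
\[
\nu_t(f)=e^{-\pi^2j^2t}\nu_0(f)+\int_0^te^{-\pi^2j^2(t-s)}\nu_s(bf')\,ds .
\]
Put $G=bD$. By (\ref{q-facts}), the last display reads
\begin{equation}\label{volterra}
\nu_t(f)=\nu_0(q_tf)+\int_0^t\nu_s(G_{t-s}f)\,ds .
\end{equation}
By (\ref{major}), each side is the integral of $f$ against a finite signed
measure. The cosines span a dense subspace of $C([0,1])$, so the two measures
agree, and (\ref{volterra}) holds for every $f\in\mathcal B$.

Now apply (\ref{volterra}) repeatedly to its own integrand. By induction and
Fubini's theorem, for every $N\ge1$,
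\[
\nu_t(f)=\sum_{k=0}^{N-1}\nu_0\big((q\star G^{\star k})_tf\big)
+\int_0^t\nu_s\big((G^{\star N})_{t-s}f\big)\,ds .
\]
Since $|G^{\star N}|\le(2\|b\|_\infty)^Nm^{N/2}$ and $q_{2s}1=1$, the last term
has absolute value at most
\[
\|f\|_\infty\,\frac{(2\|b\|_\infty\sqrt t\,)^N}{\Gamma(1+N/2)}
\xrightarrow{N\to\infty}0 .
\]
Hence $\nu_t(f)=\nu_0(p_{t,b}f)$. The two choices of $\nu$ give the two
assertions.
\end{proof}

\subsection{Proof of Theorem \ref{thm-der}}

Substitute $b+\eta h$ for $b$ in the first series of (\ref{series}) and multiply
out. This writes $\Phi(\eta)$ as the sum, evaluated at $(\Delta,x,y)$, of all
the products
\[
q\star f_1D\star\dots\star f_lD,\qquad l\ge0,
\]
in which each $f_j$ is chosen to be either $b$ or $\eta h$. By (\ref{major}),
(\ref{q-sup}) and (\ref{M}),
\begin{equation}\label{word}
\big(q\star|f_1D|\star\dots\star|f_lD|\big)_\Delta(x,y)
\le2^{l+1}m_\Delta^{1+l/2}(x,y)\prod_{j=1}^l\|f_j\|_\infty
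\le c_l\prod_{j=1}^l\|f_j\|_\infty .
\end{equation}
These bounds add up to $M(\|b\|_\infty+|\eta|\|h\|_\infty)<\infty$. So we may
collect powers of $\eta$, and $\Phi(\eta)=\sum_ka_k\eta^k$ for every
$\eta\in\mathbb R$. There are $\binom lk$ products of length $l$ with exactly
$k$ factors $\eta hD$, whence
\[
|\Phi^{(k)}(0)|=k!\,|a_k|
\le k!\sum_{l\ge k}\binom lkc_l\|b\|_\infty^{l-k}\|h\|_\infty^k
=M^{(k)}(\|b\|_\infty)\|h\|_\infty^k .
\]
This is (\ref{der-bound}). Finally, $a_1$ is the value at $(\Delta,x,y)$ of
\[
\sum_{i,j\ge0}q\star(bD)^{\star i}\star hD\star(bD)^{\star j}
=p_b\star(h\,\partial_1p_b),
\]
by the two series in (\ref{series}). The bound (\ref{word}) justifies summing
under the integral and shows that the resulting integral converges absolutely.
This is (\ref{der}). \qed

\section{Positivity of $p_{\Delta,b}$}\label{sec-pos}

It remains to check that the denominator of the score stays away from zero.

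\begin{lem}\label{lem-pos}
For every $b\in\mathcal B$, we have $\min_{x,y\in[0,1]}p_{\Delta,b}(x,y)>0$.
\end{lem}

\begin{proof}
For $t\le1$ and $k\ge1$, (\ref{q-sup}) gives $t^{k/2}q_{2t}\le2$. The bounds on
the terms of (\ref{series}) therefore show that $|p_{t,b}-q_t|\le C$ for
$t\le1$, with $C$ depending only on $\|b\|_\infty$. By (\ref{q-sup}) again,
there is $t_0\in(0,1]$ such that
\[
p_{t,b}(x,y)\ge(4\pi t)^{-1/2}e^{-1/4}-C>0
\qquad\text{if }t\le t_0\text{ and }|x-y|\le\sqrt t .
\]
Choose $N\ge2$ so large that $t=\Delta/N$ satisfies $t\le t_0$ and
$1/N\le\sqrt t$. By the Markov property and continuity, for all $x=z_0$ and
$y=z_N$ in $[0,1]$,
\[
p_{\Delta,b}(x,y)=\int_{[0,1]^{N-1}}\prod_{j=1}^Np_{t,b}(z_{j-1},z_j)\,
dz_1\cdots dz_{N-1}.
\]
The integrand is continuous and non-negative, and it is positive at
$z_j=x+j(y-x)/N$. So the continuous function $p_{\Delta,b}$ is positive on the
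compact set $[0,1]^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} A.~Alfonsi, M.~Hayashi and A.~Kohatsu-Higa.
Parametrix methods for one-dimensional reflected SDEs.
In \emph{Modern Problems of Stochastic Analysis and Statistics}, Springer, 2017.
HAL: hal-01670011.

\bibitem{BJ} K.~Bogdan and T.~Jakubowski.
Estimates of heat kernel of fractional Laplacian perturbed by gradient
operators. \emph{Comm. Math. Phys.} 271 (2007), 179--198.

\bibitem{DF} D.~Dacunha-Castelle and D.~Florens-Zmirou.
Estimation of the coefficients of a diffusion from discrete observations.
\emph{Stochastics} 19 (1986), 263--284.

\bibitem{FS} E.~B.~Fabes and D.~W.~Stroock.
A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash.
\emph{Arch. Rational Mech. Anal.} 96 (1986), 327--338.

\bibitem{Friedman} A.~Friedman.
\emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

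\bibitem{GW} M.~Giordano and S.~Wang.
Statistical algorithms for low-frequency diffusion data: a PDE approach.
arXiv:2405.01372.

\bibitem{Gobet} E.~Gobet.
LAN property for ergodic diffusions with discrete observations.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 711--737.

\bibitem{GHR} E.~Gobet, M.~Hoffmann and M.~Rei\ss.
Nonparametric estimation of scalar diffusions based on low frequency data.
\emph{Ann. Statist.} 32 (2004), 2223--2253.

\bibitem{IK} D.~Ivanenko and A.~Kulik.
LAN property for families of distributions of solutions to L\'evy driven SDE's.
arXiv:1308.3089.

\bibitem{KY} A.~Kohatsu-Higa and G.~Y\^uki.
Stochastic formulations of the parametrix method.
\emph{ESAIM Probab. Stat.} 22 (2018), 178--209.

\bibitem{KLP} P.~Koltai, H.~C.~Lie and M.~Plonka.
Fr\'echet differentiable drift dependence of Perron--Frobenius and Koopman
operators for non-deterministic dynamics. arXiv:1805.06719.

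\bibitem{KKM} V.~Konakov, A.~Kozhina and S.~Menozzi.
Stability of densities for perturbed diffusions and Markov chains.
arXiv:1506.08758.

\bibitem{McLeish} D.~L.~McLeish.
Dependent central limit theorems and invariance principles.
\emph{Ann. Probab.} 2 (1974), 620--628.

\bibitem{NS} R.~Nickl and J.~S\"ohl.
Nonparametric Bayesian posterior contraction rates for discretely observed
scalar diffusions. \emph{Ann. Statist.} 45 (2017), 1664--1693.

\bibitem{NingShimizu} B.~Ning and Y.~Shimizu.
Local asymptotic normality for CKLS drift parameters under high-frequency
sampling. arXiv:2612.12611.

\bibitem{Roussas} G.~G.~Roussas.
\emph{Contiguity of Probability Measures: Some Applications in Statistics}.
Cambridge University Press, 1972.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan.
Diffusion processes with boundary conditions.
\emph{Comm. Pure Appl. Math.} 24 (1971), 147--225.

\bibitem{Wang} S.~Wang.
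The nonparametric LAN expansion for discretely observed diffusions.
\emph{Electron. J. Stat.} 13 (2019), 1329--1358. arXiv:1802.02009.

\end{thebibliography}

\end{document}
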